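\documentclass[11pt,letterpaper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{An elementary approach to the Poisson-Orlicz norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy characterized Poisson stochastic integrals as the functionals whose
difference operator is deterministic. He deduced Urbanik's theorem on the
equivalence of the Poisson-Orlicz and Orlicz norms, and found the optimal
upper constant. We give short, independent proofs of both results, based
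on a telescoping sum and on one explicit test function.

We then reprove his characterizations, by the Poisson-Orlicz norm, of
remotely infinite systems, of zero type systems and of systems without
an absolutely continuous invariant probability. Neither the Fock space
nor the Poisson suspension is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The context: stochastic integrals and their $L^1$-norm}

Consider a measure space $(X,\A,\mu)$ isomorphic to the real line with
Lebesgue measure, and the Poisson space $(X^*,\A^*,\mu^*)$ of intensity
$\mu$ (Section \ref{sec:poisson}). Functions are measurable and complex
valued unless we say otherwise, and $\A_f$ denotes the sets of finite
measure. Each $f$ in
\[
L^\chi(\mu):=\Big\{f:\ \int_X |f|^2\wedge1\,d\mu<\infty\Big\}
\]
has a compensated integral $I(f)$ against the Poisson process. Put
$\Phi(x)=x^2$ on $[0,1]$ and $\Phi(x)=2x-1$ on $(1,\infty)$. For $f$ in
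the Orlicz space
\[
L^\Phi(\mu):=\Big\{f:\ \int_X\Phi(|f|)\,d\mu<\infty\Big\},
\]
the variable $I(f)$ is integrable, and Roy \cite{Roy} calls
\[
\norm{f}_*:=\E\big|I(f)-\E[I(f)]\big|
\]
the \emph{Poisson-Orlicz norm} of $f$. The main results of \cite{Roy}
fall into a probabilistic part and an ergodic part. Our purpose is to
simplify the proofs of both, with no loss of generality.

\subsection{The characterization of stochastic integrals and Urbanik's
theorem}

The probabilistic part consists of two statements (Theorems
\ref{thm:char} and \ref{thm:urbanik} below).

\begin{thm*}[Roy, \cite{Roy}]
A random variable $F$ on $X^*$ satisfies
$F(\omega+\delta_x)-F(\omega)=f(x)$ almost everywhere if and only if
$f\in L^\chi(\mu)$ and $F-I(f)$ is almost surely constant.
\end{thm*}

\begin{thm*}[Urbanik, \cite{Urb}; optimal bound by Roy, \cite{Roy}]
On $L^\Phi(\mu)$, the norm $\norm{\cdot}_*$ is equivalent to the gauge
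norm $N_\Phi$ and to the Orlicz norm $\norm{\cdot}_\Phi$. The inequality
$\norm{f}_*\le\norm{f}_\Phi$ holds, with optimal constant.
\end{thm*}

In \cite{Roy}, the first statement is reduced to its square-integrable
case, which comes from the Fock space representation of Last and Penrose
\cite{LP11}. It implies that stochastic integrals form a closed space,
and the open mapping theorem then gives the equivalence of norms, with an
unspecified lower constant. Explicit two-sided estimates, valid for
Hilbert space valued variables, had been obtained by Marcus and
Rosi\'nski \cite{MR}.

We prove the first statement by adding the points that fall in a set of
finite measure one at a time. For the second, we integrate the stochastic
integral against a suitable random variable of modulus one. This gives
\[
\tfrac16N_\Phi(f)\le\tfrac16\norm{f}_\Phi\le\norm{f}_*
\le\norm{f}_\Phi\le\tfrac54N_\Phi(f).
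\]

\subsection{Dynamical invariants}

Let $T$ be a measure preserving map of $(X,\A,\mu)$, not necessarily
invertible, with transfer operator $\widehat T$. Write $L^1_0(\mu)$ for
the integrable functions of integral zero. By a theorem of Lin
\cite{Lin}, the tail $\sigma$-algebra $\bigcap_nT^{-n}\A$ is trivial
exactly when $\Vert\widehat T^nf\Vert_1\to0$ on $L^1_0(\mu)$. If the tail
merely contains no set of positive finite measure, $T$ is called
\emph{remotely infinite} \cite{KS}. The counterpart of Lin's theorem is
the following (Theorem \ref{thm:remote}).

\begin{thm*}[Roy, \cite{Roy}]
$T$ is remotely infinite if and only if
$\Vert\widehat T^nf\Vert_*\to0$ for all $f$ in $L^1_0(\mu)$, or
equivalently in $L^1(\mu)$, or in $L^\Phi(\mu)$.
\end{thm*}

The original proof describes the dual of $L^\Phi(\mu)$ as a quotient of
$L^\infty(\mu^*)$, intertwines $\widehat T$ with the transfer operator of
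the Poisson suspension, identifies the tail of the suspension and applies
Lin's theorem there. We stay on $X$. The inequality
$\norm{u+v}_*\le2\norm{u}_1+\norm{v}_2$ reduces the problem to indicator
functions, for which a decreasing sequence of orthogonal projections
gives the answer. This proof does not use the two preceding theorems.

The same reduction yields the mean ergodic and Blum-Hanson theorems of
\cite{Roy} (Theorems \ref{thm:mean} and \ref{thm:BH}). The $L^2$
arguments to which it leads are classical, see \cite{BH,KS}. For mean
ergodic theorems in general symmetric function spaces, see Chilin and
Litvinov \cite{CL}.

\section{The Poisson space and stochastic integrals}\label{sec:poisson}

\subsection{Poisson space}

The elements of $X^*$ are the countable sums $\omega$ of Dirac masses on
$X$. We write $N(A)(\omega)=\omega(A)$,
$N(f)(\omega)=\int f\,d\omega$ and $\mu(f)=\int f\,d\mu$. The maps $N(A)$
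generate $\A^*$. Under $\mu^*$, whose expectation is denoted by $\E$,
they are Poisson variables of mean $\mu(A)$, independent over disjoint
sets. Let $\omega_B$ be the restriction of $\omega$ to $B$. We use only
the following textbook facts (\cite{LP17}, Chapters 3 to 5).
\begin{itemize}
\item[(P1)] If $0<\mu(B)<\infty$, then $\omega_B$ is independent of
$\omega_{B^c}$ and has the law of $\delta_{x_1}+\dots+\delta_{x_K}$. Here
$K,x_1,x_2,\dots$ are independent, $K$ is Poisson of mean $\mu(B)$, and
each $x_j$ has law $\mu(\cdot\mid B)$.
\item[(P2)] If $u\in L^1(\mu)$, then $N(u)$ is integrable with mean
$\mu(u)$. If also $u\in L^2(\mu)$, then
$\E|N(u)-\mu(u)|^2=\norm{u}_2^2$.
\item[(P3)] If $h$ is real and $\mu(h\ne0)<\infty$, then
$\E[e^{iN(h)}]=\exp\mu(e^{ih}-1)$. In particular
$|\E[e^{iN(h)}]|=\exp(-\mu(1-\cos h))$.
\end{itemize}

\subsection{Stochastic integrals and difference operators}

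For $f\in L^\chi(\mu)$, set
\[
I(f):=\lim_{\epsilon\to0}\Big(N(f1_{|f|>\epsilon})
-\mu(f1_{\epsilon<|f|\le1})\Big).
\]
The limit exists in probability: once the finite sum $N(f1_{|f|>1})$ is
removed, the family is Cauchy in $L^2(\mu^*)$ by (P2). The variables
$I(f)+c$, $c\in\mathbb C$, are called \emph{stochastic integrals}. The
\emph{difference operator} is
\[
D_xF(\omega):=F(\omega+\delta_x)-F(\omega).
\]
Over a set of finite measure, the equation $DF=f$ can be solved by hand.

\begin{lem}\label{lem:split}
Let $F$ be measurable on $X^*$, let $f$ be measurable on $X$, and let
$0<\mu(B)<\infty$. The following are equivalent:
\begin{enumerate}
\item $D_xF(\omega)=f(x)$ for $\mu\otimes\mu^*$-a.e.
$(x,\omega)\in B\times X^*$;
\item for some measurable $H$, we have
$F(\omega)=N(f1_B)(\omega)+H(\omega_{B^c})$ for $\mu^*$-a.e. $\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $K,x_1,x_2,\dots$ as in (P1) and an independent copy $\eta_0$ of
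$\omega_{B^c}$. Put $\eta_k=\eta_0+\delta_{x_1}+\dots+\delta_{x_k}$. Then
$\eta_K$ has law $\mu^*$, and $(x_{K+1},\eta_K)$ has law
$\mu(\cdot\mid B)\otimes\mu^*$. The variable $K$ is independent of the
others and takes each value $k\ge0$ with positive probability. Hence (1)
says that, almost surely,
\[
F(\eta_{k+1})-F(\eta_k)=f(x_{k+1})\qquad\text{for all }k\ge0,
\]
and (2) says that, almost surely,
\[
F(\eta_k)=f(x_1)+\dots+f(x_k)+H(\eta_0)\qquad\text{for all }k\ge0.
\]
Summing the first identities gives the second ones with $H=F$. Taking
differences gives the converse.
\end{proof}

In particular, condition (1) is unaffected when $F$ is modified on a null
set.

\begin{thm}\label{thm:char}
Let $F$ be measurable on $X^*$ and $f$ measurable on $X$. Then
$D_xF(\omega)=f(x)$ holds $\mu\otimes\mu^*$-a.e. if and only if
$f\in L^\chi(\mu)$ and $F=I(f)+c$ a.s. for some $c\in\mathbb C$.
\end{thm}

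\begin{proof}
Let $B$ run through a sequence of sets of positive finite measure
increasing to $X$. If $f\in L^\chi(\mu)$, the definition of $I$ gives
\begin{equation}\label{eq:splitI}
I(f)=N(f1_B)-\mu(f1_B1_{|f|\le1})+I(f1_{B^c}),
\end{equation}
and the last term is a.s. a function of $\omega_{B^c}$. By Lemma
\ref{lem:split}, $D(I(f)+c)=f$ a.e.

Now suppose $DF=f$ a.e. To show that $f\in L^\chi(\mu)$, we may treat real
and imaginary parts separately, so let $F$ and $f$ be real. Choose $a>0$
such that $|\E[e^{itF}]|\ge e^{-1}$ for $0\le t\le a$. By Lemma
\ref{lem:split}, $F$ is the sum of $N(f1_B)$ and an independent variable.
For $0\le t\le a$, (P3) therefore gives
\[
e^{-1}\le\big|\E[e^{itF}]\big|\le\big|\E[e^{itN(f1_B)}]\big|
=\exp\Big(-\int_B(1-\cos tf)\,d\mu\Big).
\]
Thus $\int_X(1-\cos tf)\,d\mu\le1$, and averaging over $t\in[0,a]$ yields
\[
\int_{\{f\ne0\}}\Big(1-\frac{\sin af}{af}\Big)d\mu\le1.
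\]
The function $1-\sin(ay)/(ay)$ dominates a positive multiple of
$y^2\wedge1$, so $f\in L^\chi(\mu)$.

We return to complex $F$ and $f$. By Lemma \ref{lem:split} and
\eqref{eq:splitI}, $F-I(f)$ is a.s. a function of $\omega_{B^c}$, so it is
independent of $\omega_B$. The $\sigma$-algebras $\sigma(\omega_B)$
increase and together generate $\A^*$. Hence $F-I(f)$ is independent of
itself, that is, constant.
\end{proof}

\begin{rem}
Controlling independent summands by the characteristic function of their
sum is a classical device (\cite{Doob}, Chapter III), and the last step is
Kolmogorov's zero-one law. The proof in \cite{Roy} also considers
$e^{itF}$. In its arXiv version it asks for $t_1,t_2$ such that
$\sin^2(t_1y/2)+\sin^2(t_2y/2)$ stays away from $0$ on $|y|>1$, which
Dirichlet's approximation theorem rules out. Averaging over $t$ avoids
this difficulty.
\end{rem}

\section{Integrable stochastic integrals and Urbanik's theorem}

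\subsection{The space $L^\Phi(\mu)$ and its three norms}

We have
\[
L^\Phi(\mu)=L^1(\mu)+L^2(\mu).
\]
One inclusion follows from $f=f1_{|f|>1}+f1_{|f|\le1}$, the other from
$\Phi(x)\le\min(2x,x^2)$ and $\Phi(x+y)\le2\Phi(x)+2\Phi(y)$.

For $u\in L^1(\mu)$, put $I_1(u)=N(u)-\mu(u)$. By (P2),
$\E|I_1(u)|\le2\norm{u}_1$, and the restriction of $I_1$ to
$L^1(\mu)\cap L^2(\mu)$ extends to an isometry from $L^2(\mu)$ into
$L^2(\mu^*)$. The two maps agree on the intersection, so they define a
linear map $I_1$ on $L^\Phi(\mu)$, with centered values. Since
\[
I(f)=N(f1_{|f|>1})+I_1(f1_{|f|\le1})=I_1(f)+\mu(f1_{|f|>1}),
\]
we have $\norm{f}_*=\E|I_1(f)|$. Thus $\norm{\cdot}_*$ is a seminorm and,
as noted in \cite{Roy},
\begin{equation}\label{eq:basic}
\norm{u+v}_*\le2\norm{u}_1+\norm{v}_2
\qquad(u\in L^1(\mu),\ v\in L^2(\mu)).
\end{equation}

Call $g$ \emph{admissible} if $0\le g\le2$ and $\norm{g}_2\le1$. The gauge
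and Orlicz norms, normalized as in \cite{Roy}, are
\[
N_\Phi(f):=\inf\{\lambda>0:\ \mu(\Phi(|f|/\lambda))\le1\},\qquad
\norm{f}_\Phi:=\sup_{g\text{ admissible}}\mu(|f|g).
\]
Like every Orlicz space, $L^\Phi(\mu)$ is complete for its gauge norm
(\cite{RR}, Chapter III).

\subsection{Comparison of the norms}

The substance of Urbanik's theorem is the lower bound.

\begin{prop}\label{prop:lower}
For real $f\in L^\Phi(\mu)$, we have
$\norm{f}_\Phi\le2e^{1/4}\norm{f}_*$.
\end{prop}

\begin{proof}
Let $g$ be admissible. Suppose first that $\mu(f\ne0)<\infty$, so that
$f\in L^1(\mu)$. With $\sgn0=0$, put
\[
\theta:=\sgn(f)\arcsin(g/2).
\]
Apply (P3) to $\theta+sf$ and differentiate at $s=0$, which is legitimate
because $f$ and $N(f)$ are integrable. We get
$\E[N(f)e^{iN(\theta)}]=\E[e^{iN(\theta)}]\,\mu(fe^{i\theta})$, a special
case of Mecke's formula \cite{Mecke}. Therefore
\[
\E\big[I_1(f)e^{iN(\theta)}\big]
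=\E\big[e^{iN(\theta)}\big]\cdot\mu\big(f(e^{i\theta}-1)\big).
\]
The left side has modulus at most $\norm{f}_*$. The first factor on the
right has modulus at least $e^{-1/4}$, since
$1-\cos\theta\le\sin^2\theta\le g^2/4$. The second factor has imaginary
part $\frac12\mu(|f|g)$. Hence $\mu(|f|g)\le2e^{1/4}\norm{f}_*$.

For general $f$, apply this to $f1_{|f|>\epsilon}$ and let
$\epsilon\to0$. The left side converges monotonically, and the right side
converges because
$\Vert f1_{|f|\le\epsilon}\Vert_*\le\Vert f1_{|f|\le\epsilon}\Vert_2\to0$.
\end{proof}

For the upper bound we truncate $f$ at the right height, as is usual when
computing a $K$-functional in interpolation theory \cite{BL}.

\begin{prop}\label{prop:upper}
For $f\in L^\Phi(\mu)$, we have $\norm{f}_*\le\norm{f}_\Phi$. The constant
$1$ is optimal, and equality does not always hold.
\end{prop}

\begin{proof}
If $\mu(f\ne0)\le\frac14$, then $2\cdot1_{f\ne0}$ is admissible, so
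$\norm{f}_\Phi=2\norm{f}_1\ge\norm{f}_*$.

Otherwise, consider $g=\min(|f|/\lambda,2)$. Its $L^2$-norm is finite and
continuous in $\lambda>0$. It tends to $0$ as $\lambda\to\infty$ and to
$2\mu(f\ne0)^{1/2}>1$ as $\lambda\to0$. Fix $\lambda$ with
$\norm{g}_2=1$. Put $v=\lambda gf/|f|$ (zero where $f=0$) and $u=f-v$.
Then $|f|=|u|+\lambda g$, and $u$ vanishes outside $\{|f|>2\lambda\}$, a
set of finite measure on which $g=2$. By \eqref{eq:basic},
\[
\norm{f}_\Phi\ge\mu(|f|g)=2\norm{u}_1+\lambda
=2\norm{u}_1+\norm{v}_2\ge\norm{f}_*.
\]

Finally, if $\mu(A)=m\in(0,\frac14]$, then $\norm{1_A}_\Phi=2m$, whereas
$\norm{1_A}_*=2\E[(m-N(A))^+]=2me^{-m}$. Let $m\to0$.
\end{proof}

\begin{thm}\label{thm:urbanik}
For all $f\in L^\Phi(\mu)$,
\[
\tfrac16\norm{f}_\Phi\le\norm{f}_*\le\norm{f}_\Phi
\qquad\text{and}\qquad
N_\Phi(f)\le\norm{f}_\Phi\le\tfrac54N_\Phi(f).
\]
Consequently $\norm{\cdot}_*$ is a complete norm on $L^\Phi(\mu)$.
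\end{thm}

\begin{proof}
The map $I_1$ commutes with taking real and imaginary parts. Proposition
\ref{prop:lower} thus gives
$\norm{f}_\Phi\le4e^{1/4}\norm{f}_*\le6\norm{f}_*$, and Proposition
\ref{prop:upper} completes the first pair of inequalities.

For the second pair, scale $f\ne0$ so that $\mu(\Phi(|f|))=1$, that is,
$N_\Phi(f)=1$. The function $g=\Phi(|f|)/|f|$ (zero where $f=0$) satisfies
$g\le2$ and $g^2\le\Phi(|f|)$. It is therefore admissible, and
$\norm{f}_\Phi\ge1$. Young's inequality $xy\le\Phi(x)+y^2/4$, valid for
$x\ge0$ and $0\le y\le2$, gives $\norm{f}_\Phi\le\frac54$.
\end{proof}

The lower bound shows in particular that
\begin{equation}\label{eq:cont}
f\mapsto\mu(fg)\ \text{ is $\norm{\cdot}_*$-continuous for every }
g\in L^2(\mu)\cap L^\infty(\mu).
\end{equation}

\begin{rem}
The Legendre transform of $\Phi$ equals $y^2/4$ on $[0,2]$, so the usual
convention for the Orlicz norm would allow $\norm{g}_2\le2$. The resulting
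norm lies between $\norm{\cdot}_\Phi$ and $2\norm{\cdot}_\Phi$, and has
the same value at $1_A$ when $\mu(A)\le\frac14$. The equivalence of norms
and Proposition \ref{prop:upper} thus hold for it too.
\end{rem}

\section{Ergodic theorems in $L^\Phi(\mu)$}

\subsection{Reduction to indicator functions}

The next lemma depends only on \eqref{eq:basic}.

\begin{lem}\label{lem:reduce}
Let $S_n$ be linear maps of $L^\Phi(\mu)$ that restrict to contractions of
$L^1(\mu)$ and of $L^2(\mu)$. If $\norm{S_nf}_*\to0$ for all $f$ in one of
the classes
\[
\{1_A:A\in\A_f\},\qquad L^1_0(\mu),\qquad L^1(\mu),\qquad L^\Phi(\mu),
\]
then the same holds in all four.
\end{lem}

\begin{proof}
Assume convergence on indicators, hence on integrable simple functions.
Any $f\in L^\Phi(\mu)$ differs from such a function by some $u+v$ with
$\norm{u}_1$ and $\norm{v}_2$ arbitrarily small. By \eqref{eq:basic},
$\limsup\norm{S_nf}_*\le2\norm{u}_1+\norm{v}_2$. So convergence holds on
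$L^\Phi(\mu)\supset L^1(\mu)\supset L^1_0(\mu)$.

Assume convergence on $L^1_0(\mu)$. For $A,B\in\A_f$ with $\mu(B)>0$, put
$v=\frac{\mu(A)}{\mu(B)}1_B$. Then $1_A-v\in L^1_0(\mu)$, so
\[
\limsup\norm{S_n1_A}_*\le\norm{v}_2=\mu(A)\mu(B)^{-1/2}.
\]
Since $\mu$ is infinite, we can let $\mu(B)\to\infty$.
\end{proof}

We write $Uf=f\circ T$. This operator is an isometry of $L^1(\mu)$ and of
$L^2(\mu)$, so the lemma applies to averages of its powers.

\subsection{Mean ergodic theorem}

\begin{thm}\label{thm:mean}
Put $S_n=\frac1n\sum_{k=1}^nU^k$. There is no $T$-invariant probability
$\nu\ll\mu$ if and only if $\norm{S_nf}_*\to0$ for all $f$ in $L^1(\mu)$,
or equivalently in $L^\Phi(\mu)$.
\end{thm}

\begin{proof}
Let $A\in\A_f$. By von Neumann's theorem, $S_n1_A$ converges in $L^2(\mu)$
to some $h$ with $Uh=h$. The measure $|h|^2\mu$ is finite and invariant.
If no $\nu$ exists, then $h=0$, and we conclude by \eqref{eq:basic} and
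Lemma \ref{lem:reduce}.

Conversely, assume the convergence and let $\nu=\rho\mu$ be a finite
invariant measure. As $0\le S_n1_A\le1$, for every $M>0$ we have
\[
\nu(A)=\mu(\rho\,S_n1_A)
\le\mu\big((\rho\wedge M)S_n1_A\big)+\mu\big((\rho-M)^+\big).
\]
Let $n\to\infty$, using \eqref{eq:cont}, and then $M\to\infty$. We get
$\nu(A)=0$ for all $A\in\A_f$, so $\nu=0$.
\end{proof}

\subsection{Averages along subsequences}

Recall that $T$ has \emph{zero type} when $\mu(A\cap T^{-n}B)\to0$ for all
$A,B\in\A_f$.

\begin{thm}\label{thm:BH}
These three conditions are equivalent:
\begin{enumerate}
\item $T$ has zero type;
\item $\Vert\frac1n\sum_{k=1}^nU^{n_k}f\Vert_*\to0$ for all integers
$0\le n_1<n_2<\cdots$ and all $f$ in $L^1(\mu)$, or equivalently in
$L^\Phi(\mu)$;
\item $U^nf\to0$ weakly in $L^\Phi(\mu)$ for all $f\in L^\Phi(\mu)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1) and let $A\in\A_f$. As in \cite{BH}, expand the square and use
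$|n_j-n_k|\ge|j-k|$. For every $M\ge1$,
\[
\Big\Vert\frac1n\sum_{k=1}^nU^{n_k}1_A\Big\Vert_2^2
\le\frac{2M}{n}\mu(A)+\sup_{m\ge M}\mu(A\cap T^{-m}A).
\]
The left side thus tends to $0$, and (2) follows from \eqref{eq:basic} and
Lemma \ref{lem:reduce}.

Assume (2) and let $\phi$ be a continuous linear form. The sequence
$\phi(U^nf)$ is bounded by \eqref{eq:basic}, and all its subsequences have
Ces\`aro limit $0$. Its only limit point is then $0$, which is (3).

Finally, (3) gives (1) on taking $f=1_B$ and $g=1_A$ in \eqref{eq:cont}.
\end{proof}

\section{Transfer operator and remotely infinite transformations}

\subsection{The transfer operator on $L^\Phi(\mu)$}

The transfer operator is the contraction $\widehat T$ of $L^1(\mu)$
defined by $\mu(g\,\widehat Tu)=\mu(u\,Ug)$ for $g\in L^\infty(\mu)$. Let
$U^*$ be the adjoint of $U$ on $L^2(\mu)$. If $f=u+v$ with $u\in L^1(\mu)$
and $v\in L^2(\mu)$, then $h=\widehat Tu+U^*v$ satisfies
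\[
\mu(gh)=\mu(f\,Ug)\qquad\text{for all }g\in L^2(\mu)\cap L^\infty(\mu).
\]
Taking $g=1_A$, $A\in\A_f$, shows that $h$ depends only on $f$. The map
$f\mapsto h$ is therefore a common linear extension of $\widehat T$ and
$U^*$, which we still denote by $\widehat T$. The displayed relation is the
definition of the Poisson-transfer operator $\widehat T_{\mathcal P}$ in
\cite{Roy}, so the two operators are the same.

\subsection{The characterization}

\begin{thm}\label{thm:remote}
$T$ is remotely infinite if and only if $\Vert\widehat T^nf\Vert_*\to0$
for all $f$ in $L^1_0(\mu)$, or equivalently in $L^1(\mu)$, or in
$L^\Phi(\mu)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:reduce}, each of the three conditions is equivalent to
$\Vert\widehat T^n1_A\Vert_*\to0$ for all $A\in\A_f$.

Suppose $T$ is remotely infinite. As $U$ is an isometry, $U^nU^{*n}$ is the
orthogonal projection onto $U^nL^2(\mu)$. These closed subspaces decrease,
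so $U^nU^{*n}1_A$ converges in $L^2(\mu)$ to some $h$ in their
intersection. Write $h=h_n\circ T^n$ a.e. for each $n$. Then $|h|$ agrees
a.e. with $\limsup|h_n|\circ T^n$, which is tail measurable. Up to a null
set, $\{|h|>\epsilon\}$ is thus a tail set of finite measure for each
$\epsilon>0$, so it is null. Hence $h=0$, and
\[
\Vert\widehat T^n1_A\Vert_*\le\norm{U^{*n}1_A}_2
=\norm{U^nU^{*n}1_A}_2\to0.
\]

Suppose instead that $A$ is a tail set with $0<\mu(A)<\infty$. Write
$A=T^{-n}A_n$. Then $\mu(A_n)=\mu(A)$ and
$\widehat T^n1_A=U^{*n}U^n1_{A_n}=1_{A_n}$. The variables $N(A_n)$ and
$N(A)$ have the same nondegenerate Poisson law, so for every $n$,
\[
\Vert\widehat T^n1_A\Vert_*=\E|N(A)-\mu(A)|>0.\qedhere
\]
\end{proof}

\section{Conclusion}

The main theorems of \cite{Roy} need little of the Poisson process. The
characterization of stochastic integrals comes from its description over
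a set of finite measure, and Urbanik's theorem from one derivative of its
characteristic functional. The theorem on remotely infinite maps uses only
\eqref{eq:basic} and the fact that, for $0<\mu(A)<\infty$, the number
$\norm{1_A}_*$ is positive and depends only on $\mu(A)$. It therefore holds
for every norm on $L^\Phi(\mu)$ with these two properties. The
intermediate results of \cite{Roy} on the suspension itself, such as its
exactness criterion, are bypassed here and not reproved.

\end{document}
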